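\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\centerline{\LARGE\bf Integral Critical Expansions of the}
\vskip 0.25cm
\centerline{\LARGE\bf Sixth Painlev\'e Equation}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study which expansions of Painlev\'e VI transcendents at a critical point have integer coefficients, up to finitely many primes, when the exponents are rational. For the non-degenerate two-parameter solutions and Taylor solutions, the answer is an interlacing condition on five exponents, a nonlinear analogue of the Beukers--Heckman criterion. It yields one-parameter families of integral series which are not classical functions. We also prove a converse of Eisenstein's theorem: a solution not of Riccati type is algebraic if and only if its expansions at the three critical points are integral. Two points are not enough. The main tool is a matching procedure in characteristic $p$.
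\end{abstract}

\section{Introduction}

We consider the sixth Painlev\'e equation
\begin{align*}
\frac{d^2y}{dx^2}={}&\frac12\left[\frac1y+\frac1{y-1}+\frac1{y-x}\right]\left(\frac{dy}{dx}\right)^2-\left[\frac1x+\frac1{x-1}+\frac1{y-x}\right]\frac{dy}{dx}\\
&+\frac{y(y-1)(y-x)}{x^2(x-1)^2}\left[\alpha+\beta\frac{x}{y^2}+\gamma\frac{x-1}{(y-1)^2}+\delta\frac{x(x-1)}{(y-x)^2}\right]. \tag{PVI}
\end{align*}
Its fixed singularities $x=0,1,\infty$ are called {\it critical points}. Jimbo \cite{J} found the generic behavior of the solutions there. Guzzetti \cite{G06} developed a matching procedure, based on two limits (IN and OUT) of the associated linear system, which also gives logarithmic and Taylor behaviors. Each behavior is the beginning of a series, computable by recursion \cite{G12}. This paper is about the arithmetic of these series. We call a Puiseux series with coefficients in a number field {\it integral} if only finitely many primes occur in its denominators.

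By Eisenstein's theorem, the expansions of an algebraic function are integral. For the Gauss equation, which is the linear model of (PVI), integrality and algebraicity of the solutions are both decided by the interlacing of certain roots of unity (Katz \cite{K72}, Christol \cite{Ch}, Beukers and Heckman \cite{BH}). For nonlinear equations much less is known. Lam and Litt \cite{LL} conjecture that a solution with an integral expansion at a {\it non-singular} point is algebraic. For (PVI) they prove it when the initial datum is a Picard--Fuchs equation. At a critical point, transcendental integral solutions are known in special cases, such as Picard's solutions (through Tate's series for the $\wp$-function) and the related $\lambda$-extensions of the Ising correlations \cite{BM}. The algebraic solutions have been classified through their monodromy \cite{DM,LT}. We know of no earlier criterion for the integrality of a critical expansion.

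Throughout the paper the exponents $\theta_0,\theta_x,\theta_1,\theta_\infty$ of (PVI) are rational. We obtain:

\vskip 0.15cm
{\bf R1)} A necessary and sufficient condition for the integrality of the non-degenerate two-parameter solutions and Taylor solutions (Theorems \ref{thA} and \ref{thB}).

{\bf R2)} One-parameter families of integral solutions which are not classical functions, for infinitely many equations not of Picard type (Corollary \ref{cor}).

{\bf R3)} A converse of Eisenstein's theorem for (PVI): integrality at the three critical points characterizes the algebraic solutions not of Riccati type, while integrality at two points does not (Theorem \ref{thC}).
\vskip 0.15cm

Sufficiency in R1) rests on the series of the $\tau$-function found by Gamayun, Iorgov and Lisovyy \cite{GIL} and proved in this form in \cite{GL}. We count the powers of a prime in each term, in the manner of Landau, and find a non-negative quadratic form. Necessity rests on the $p$-curvature. The idea of comparing it with the Kodaira--Spencer class of the deformation is due to Katz \cite{K72}, and was brought to isomonodromy equations by Lam and Litt. The study of $p$-curvatures on a degenerating curve goes back to Shankar \cite{Sh}. Here we combine these ideas with the IN and OUT limits of \cite{J,G06}.

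We do not prove the conjecture at non-singular points, and we do not treat irrational $\theta$'s. For the degenerate expansions not covered by R1), we prove only that interlacing is necessary (Proposition \ref{nec}).

\vskip 0.8cm
\centerline{\large\bf PART I: Interlacing and Results}

\section{Notations}

\subsection{The Fuchsian System}

Write $\alpha=\frac12(\theta_\infty-1)^2$, $\beta=-\frac12\theta_0^2$, $\gamma=\frac12\theta_1^2$, $\delta=\frac12(1-\theta_x^2)$, with $\theta_\infty\neq0$. The singular solutions $y\equiv0,1,x$ are excluded. To a solution $y$ there corresponds a compatible pair \cite{JM}:
\begin{equation}\label{lax}
\frac{\partial\Psi}{\partial\lambda}=A\Psi,\quad A=\frac{A_0}{\lambda}+\frac{A_x}{\lambda-x}+\frac{A_1}{\lambda-1};\qquad
\frac{\partial\Psi}{\partial x}=B\Psi,\quad B=-\frac{A_x}{\lambda-x}+D(x).
\end{equation}
The matrices are $2\times2$ and traceless, $A_\kappa$ has eigenvalues $\pm\theta_\kappa/2$, and $A_0+A_x+A_1=-\frac{\theta_\infty}2\sigma_3$. The entry $A_{12}$ is a non-zero multiple of $(\lambda-y)/\Pi$, where $\Pi:=\lambda(\lambda-1)(\lambda-x)$. The diagonal term $D$ comes from a diagonal gauge, chosen so that {\it all the entries of $A_\kappa$ and $D$ belong to $\QQ(x,y,y')$}.

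Let $M_\kappa$ be the monodromy matrices, and $m_\kappa=\tr M_\kappa=2\cos\pi\theta_\kappa$. The traces
$X=\tr M_0M_x$, $Y=\tr M_xM_1$, $Z=\tr M_0M_1$ satisfy
\begin{equation}\label{cubic}
X^2+Y^2+Z^2+XYZ=\omega_1X+\omega_2Y+\omega_3Z+\omega_4,
\end{equation}
where $\omega_1=m_0m_x+m_1m_\infty$, $\omega_2=m_xm_1+m_0m_\infty$, $\omega_3=m_0m_1+m_xm_\infty$ and $\omega_4=4-\sum m_\kappa^2-\prod m_\kappa$.

Analytic continuation of $y$ acts on (\ref{cubic}) by a group $\Gamma$ of polynomial maps with coefficients in $\ZZ[\omega_1,\omega_2,\omega_3]$. We say that $y$ is {\it of Riccati type} if $(X,Y,Z)$ is a singular point of the cubic. Reducible representations give singular points, and a smooth point determines $y$. See \cite{IIS,CL} for these facts.

\subsection{Integral Series}

Let $K$ be a number field and $x=t^\nu$, with $\nu$ a positive integer. A series in $K((t))$ is {\it integral at the prime $\pp$} of $K$ if all its coefficients are. It is {\it integral} if this holds for all but finitely many $\pp$. At $x=1$ and $x=\infty$ we use the variables $1-x$ and $1/x$.

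Let $g$ be a fixed rational expression in some series and their derivatives. If the series are integral at $\pp$ and $\pp$ is large, then $g$ is integral at $\pp$ and its reduction is given by the same expression. Indeed, we only need the leading coefficient of the denominator to be a unit at $\pp$.

\subsection{The Interlacing Condition}

Define $\sigma$ by $X=2\cos\pi\sigma$, and put
\[
z=\frac\sigma2,\qquad a_1=\frac{\theta_x+\theta_0}2,\quad a_2=\frac{\theta_x-\theta_0}2,\quad a_3=\frac{\theta_1+\theta_\infty}2,\quad a_4=\frac{\theta_1-\theta_\infty}2 .
\]
Suppose that $\sigma$ is rational, and let $N$ be an even common denominator of $z$ and the $\theta_\kappa/2$. For $k$ prime to $N$, arrange the four numbers $\cos2\pi ka_l$ in increasing order, as $c_1(k)\le c_2(k)\le c_3(k)\le c_4(k)$. The {\it interlacing condition} is
\begin{equation*}
c_2(k)\ \le\ \cos\pi k\sigma\ \le\ c_3(k). \tag{$I_k$}
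\end{equation*}
If $\sigma\notin\ZZ$ and $z\pm a_l\notin\ZZ$ for all $l$, it says that each of the two arcs of the unit circle with endpoints $e^{\pm2\pi ikz}$ contains two of the four points $e^{2\pi ika_l}$.

\section{Results}

\subsection{Two-Parameter Solutions: Results R1), R2)}

For $0<\sigma<1$ and $s\neq0$, (PVI) has a solution with $X=2\cos\pi\sigma$ and a convergent expansion \cite{J,G12}
\begin{equation}\label{jimbo}
y(x)=s\,x^{1-\sigma}+\dots=\sum_{n\ge1}\ \sum_{|m|\le n}c_{nm}\,x^{n+m\sigma}.
\end{equation}
Each $c_{nm}$ is $s^{-m}$ times a polynomial in the $\theta$'s, whose coefficients are rational in $\sigma$ and regular on $(0,1)$. For rational $\sigma$ and algebraic $s$, this is a Puiseux series over $\QQ(s)$.

\begin{theorem}\label{thA}
Let $\sigma\in\QQ$, $0<\sigma<1$, with $z\pm a_l\notin\ZZ$ for $l=1,\dots,4$. Let $s\ne0$ be algebraic. The solution (\ref{jimbo}) is integral if and only if $(I_k)$ holds for every $k$ prime to $N$.

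If $(I_k)$ fails for some $k$, then every sufficiently large prime $p$ with $kp\equiv1 \pmod N$ occurs in the denominators of $y$.
\end{theorem}

The criterion does not involve $s$. This has the following consequence.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thA}, suppose that all the $(I_k)$ hold. For every algebraic $s$ outside a compact subset of $\CC^*$, the solution (\ref{jimbo}) is integral and is not a classical function in the sense of Umemura. In particular it is not algebraic, and it satisfies no linear differential equation over $\CC(x)$.
\end{corollary}

\noindent{\bf Comments:}

\vskip 0.15cm\noindent
{\bf 1)} All the $(I_k)$ hold when the two hypergeometric systems IN and OUT have finite irreducible monodromy. In this case $\cos\pi k\sigma$ separates $\cos2\pi ka_1$ from $\cos2\pi ka_2$, and $\cos2\pi ka_3$ from $\cos2\pi ka_4$. For example, if all $\theta_\kappa=1/3$, the four cosines are $-\frac12,-\frac12,1,1$ for every $k$, and $\sigma=\frac12,\frac13,\frac15$ are admissible.

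\vskip 0.15cm\noindent
{\bf 2)} Finite monodromy of the limits is not necessary. Take the parameters $(\frac27,\frac27,\frac27,\frac47)$ of the Klein solution \cite{Bo}. For every $k$ the four cosines are
\[
\cos\tfrac{6\pi}7<\cos\tfrac{4\pi}7<\cos\tfrac{2\pi}7<1,
\]
so $\sigma=\frac12$ and $\sigma=\frac13$ are admissible. For $k\equiv\pm3\pmod 7$, both IN cosines lie above $\cos\pi k\sigma$ and both OUT cosines lie below it. Hence both hypergeometric groups are infinite.

\vskip 0.15cm\noindent
{\bf 3)} Let $\sigma=\frac12$, $\theta_1=\theta_x$, $\theta_\infty=\theta_0+1$. Since $k$ is odd, the OUT cosines are the opposites of the IN cosines. So all the $(I_k)$ hold, for arbitrary rational $\theta_0\ne-1$ and $\theta_x$. This gives infinitely many equations to which Corollary \ref{cor} applies.

\vskip 0.15cm\noindent
{\bf 4)} For Picard's parameters $(0,0,0,1)$ the cosines are $-1,-1,1,1$, and every rational $\sigma$ is admissible, in agreement with Tate's series.

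\vskip 0.15cm\noindent
{\bf 5)} By the theorem of Sibuya and Sperber \cite{SS}, a solution with algebraic coefficients has a positive radius of convergence at every prime. Therefore the coefficients of an integral solution become algebraic integers after a rescaling of $y$ and $t$.

\subsection{Taylor Solutions: Result R1)}

For $\theta_0\neq0$ and $\theta_0+\theta_x\notin\ZZ$ there is a solution \cite{Kan,G06}
\begin{equation}\label{taylor}
y(x)=\frac{\theta_0}{\theta_0+\theta_x}\,x+\sum_{n\ge2}b_n\,x^n,
\end{equation}
where the $b_n$ are rational functions of the $\theta$'s. Here $\sigma=\theta_0+\theta_x$, that is $z=a_1$. Up to a symmetry of (PVI), this is the class of Taylor solutions without free parameter in \cite[Theorem 1]{G06}.

\begin{theorem}\label{thB}
Suppose that $\theta_0$, $\theta_x$, $\sigma=\theta_0+\theta_x$, $z\pm a_3$ and $z\pm a_4$ are not integers. The solution (\ref{taylor}) is integral if and only if, for every $k$ prime to $N$, the number $\cos\pi k\sigma$ lies between the smallest and the largest of $\cos2\pi ka_2$, $\cos2\pi ka_3$, $\cos2\pi ka_4$.
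\end{theorem}

The condition of this theorem is just $(I_k)$ for $z=a_1$.

\subsection{Algebraic Solutions: Result R3)}

The necessity of interlacing requires no assumption of non-degeneracy.

\begin{proposition}\label{nec}
Let $y$ be any solution given at $x=0$ by a Puiseux series with coefficients in a number field, and let $X=2\cos\pi\sigma$.

a) If $y$ is integral, then $\sigma$ is rational.

b) If $\sigma$ is rational, and $y$ is integral at infinitely many primes $\pp$ whose residue characteristic $p$ satisfies $kp\equiv1\pmod N$, then $(I_k)$ holds.
\end{proposition}

With Dirichlet's theorem on primes in progressions, this gives the ``only if'' parts of Theorems \ref{thA} and \ref{thB}, and the last assertion of Theorem \ref{thA}.

\begin{theorem}\label{thC}
Let $y$ be a solution on the half-plane $\Im x>0$, not of Riccati type.

a) $y$ is algebraic over $\QQ(x)$ if and only if it is given by an integral Puiseux series at each of the points $x=0,1,\infty$.

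b) Two points do not suffice. For $\theta_0=\theta_x=\theta_1=\theta_\infty=1/3$ there is a transcendental solution, not of Riccati type, which is given by integral Puiseux series at $x=0$ and at $x=1$.
\end{theorem}

\vskip 0.8cm
\centerline{\large\bf PART II: Interlacing Implies Integrality}

\section{The $\tau$-Function}

Define $\tau$ and $\zeta$ by
\[
\zeta=x(x-1)\frac{d\log\tau}{dx}=(x-1)\tr A_0A_x+x\tr A_xA_1 .
\]

\begin{lemma}\label{tautoy}
If the monodromy is irreducible, then $y\in\QQ(x,\zeta,\zeta',\zeta'')$.
\end{lemma}

\begin{proof}
The Schlesinger equations give $\zeta'=\tr A_0A_x+\tr A_xA_1$ and $x(1-x)\zeta''=\tr A_0[A_x,A_1]$. The trace $\tr A_0A_1$ is then fixed by the eigenvalues of $A_0+A_x+A_1$. The trace of any word in three traceless $2\times2$ matrices is a polynomial in the $\tr A_iA_j$ and $\tr A_0[A_x,A_1]$. So all these traces lie in $\QQ(x,\zeta,\zeta',\zeta'')$.

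Since $\theta_\infty\ne0$, the diagonal projectors $E_{11},E_{22}$ are polynomials in $A_0+A_x+A_1$. Hence the products $(A_i)_{12}(A_j)_{21}=\tr(E_{11}A_iE_{22}A_j)$ lie in the same field. By irreducibility some $(A_j)_{21}$ is not zero. Multiply by it the numerator and the denominator of
\[
y=\frac{x(A_0)_{12}}{x[(A_0)_{12}+(A_1)_{12}]-(A_1)_{12}} .\qedhere
\]
\end{proof}

Let $\Lambda=(\Lambda^+,\Lambda^-)$ be a pair of Young diagrams, with $|\Lambda|$ boxes in all. The {\it content} of the box $(i,j)\in\Lambda^\pm$ is $\pm w+i-j$, where $w$ is a parameter. Let $h^\pm_{ij}$ be its hook length, and let a prime denote the transposed diagram. Put
\begin{equation}\label{B}
\mathcal B_\Lambda(w)=\prod_{\pm}\ \prod_{(i,j)\in\Lambda^\pm}
\frac{\prod_{l=1}^4(a_l\pm w+i-j)}{(h^\pm_{ij})^2\,\bigl((\Lambda^\pm)'_j+\Lambda^\mp_i-i-j+1\pm2w\bigr)^2}.
\end{equation}
Define $R_n$, for $n\in\ZZ$, by $R_0=R_1=1$ and
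\begin{equation}\label{R}
\frac{R_{n+1}R_{n-1}}{R_n^2}=\frac{\prod_{l=1}^4(a_l+w)(a_l-w)}{(2w)^4(2w+1)^2(2w-1)^2},\qquad w=z+n .
\end{equation}
The theorem of \cite{GIL,GL} states that the $\tau$-function of the solution (\ref{jimbo}) is
\begin{equation}\label{series}
\tau=x^{(\sigma^2-\theta_0^2-\theta_x^2)/4}(1-x)^{\theta_x\theta_1/2}\,S(x),\qquad
S(x)=\sum_{n\in\ZZ}R_n\,\xi^n\,x^{n^2+n\sigma}\sum_\Lambda\mathcal B_\Lambda(z+n)\,x^{|\Lambda|},
\end{equation}
up to a constant factor, for some $\xi\ne0$. In those papers the exponents are one half of ours, and the coefficient of the $n$-th term is
\[
\prod_\pm\frac{\prod_{l}G(1+a_l\pm w)}{G(1\pm2w)},\qquad w=z+n,
\]
where $G$ is the Barnes function. By the relation $G(1+u)=\Gamma(u)G(u)$, this coefficient satisfies (\ref{R}). So it differs from $R_n$ by a geometric progression, which we have absorbed in $\xi$.

We need two remarks on (\ref{series}).

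\vskip 0.15cm\noindent
i) The formula is proved for generic parameters. Regard $S$ as a series in $x$ and $x^\sigma$. By (\ref{jimbo}), its coefficients are polynomials in the $\theta$'s and $s^{\pm1}$, regular for $0<\sigma<1$. Those of $x^{1+\sigma}$ and $x^{1-\sigma}$ are $\xi$ and $R_{-1}/\xi$. Under the hypotheses of Theorem \ref{thA} we have $R_{-1}\neq0$. By continuity (\ref{series}) holds, and $\xi$ is a non-zero algebraic number.

\vskip 0.15cm\noindent
ii) For the Taylor solution (\ref{taylor}), only the term $n=0$ is present. Suppose first that $0<\theta_0+\theta_x<1$. The solution of the Schlesinger equations depends analytically on the limit matrices of the IN system \cite{J}. The coefficients $\xi$ and $R_{-1}/\xi$ are multiples of the off-diagonal entries of these matrices. For (\ref{taylor}) the matrices are diagonal (the case $r=0$ of \cite{G06}), so all the terms with $n\neq0$ vanish. The resulting identity of power series has coefficients rational in the $\theta$'s. Therefore it holds whenever $\theta_0+\theta_x\notin\ZZ$.

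\section{Counting the Powers of a Prime}

Let $p$ be a prime not dividing $N$, and let $q$ be a power of $p$. Consider a non-zero quotient of products of factors from $\frac1N\ZZ$. Let $\nu_q$ be the number of factors divisible by $q$ in the numerator, minus their number in the denominator. The $p$-adic valuation of the quotient is $\sum_q\nu_q$.

We regard $z$ and the $a_l$ as elements of the discrete circle $\ZZ/q\ZZ$. For a function $v:\ZZ/q\ZZ\to\ZZ$ put
\[
\cQ_w(v)=\sum_{j}(v_{j+1}-v_j)^2+\sum_{l=1}^4v_{-a_l}-2v_w-2v_{-w}.
\]

\begin{lemma}\label{boxes}
Let $v_j$ be the number of boxes of $\Lambda$ with content congruent to $j$ modulo $q$. If $\mathcal B_\Lambda(w)\neq0$, then $\nu_q(\mathcal B_\Lambda(w))=\cQ_w(v)$.
\end{lemma}

\begin{proof}
The numerator of (\ref{B}) contributes $\sum_lv_{-a_l}$. Let $U$ be a formal variable and $W=U^w+U^{-w}$. Let $V=\sum U^c$, where $c$ runs over the contents, and let a bar denote $U\mapsto U^{-1}$. The denominator of (\ref{B}) is a product of $2|\Lambda|$ squares $d^2$, and
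\[
\sum_d\,(U^d+U^{-d})=W\bar V+\bar WV-(1-U)(1-U^{-1})V\bar V .
\]
This is the formula for the tangent character in \cite[Theorem 2.11]{NY}, with $t_1t_2=1$. We add the coefficients of the powers of $U$ whose exponent is divisible by $q$. The denominator then contributes $2v_w+2v_{-w}-\sum_j(v_{j+1}-v_j)^2$.
\end{proof}

\begin{lemma}\label{charge}
Suppose that the points $z,-z$ are distinct and not adjacent in $\ZZ/q\ZZ$, and that each of the two open arcs between them contains two of the points $-a_l$. Then $\nu_q\bigl(R_n\mathcal B_\Lambda(z+n)\bigr)=\cQ_z(\tilde v)$ for some function $\tilde v:\ZZ/q\ZZ\to\ZZ$.
\end{lemma}

\begin{proof}
Write $w=z+n$, and let $\delta_j$ be the indicator function of the point $j$. Let $J_0$ be the indicator of the closed arc $\{-z,-z+1,\dots,z\}$. For all $n\in\ZZ$, define $J_n$ and $u^{(n)}$ by
\[
J_n-J_{n-1}=\delta_w+\delta_{-w},\qquad u^{(n+1)}-u^{(n)}=J_n,\qquad u^{(0)}=0 .
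\]
By induction,
\begin{equation}\label{grad}
J_n(j+1)-J_n(j)=(\delta_{-w-1}-\delta_w)(j).
\end{equation}
It follows that the second difference of $u^{(n)}$ with respect to $j$ is $\delta_w+\delta_{-w}-\delta_z-\delta_{-z}$. Summation by parts gives, for every $v$,
\begin{equation}\label{shift}
\cQ_z(u^{(n)}+v)=\cQ_z(u^{(n)})+\cQ_w(v).
\end{equation}

Put $f(n)=\cQ_z(u^{(n)})$. Then $f(0)=0$, and $f(1)=\cQ_z(J_0)=2+2-4=0$ by the hypothesis. Let $[\rho]$ be $1$ if $q$ divides $\rho$, and $0$ otherwise. From (\ref{shift}) and (\ref{grad}),
\begin{align*}
f(n+1)-2f(n)+f(n-1)&=\cQ_w(J_n)+\cQ_w(-J_{n-1})\\
&=\sum_l\bigl([a_l+w]+[a_l-w]\bigr)-4[2w]-2[2w+1]-2[2w-1].
\end{align*}
This is the value of $\nu_q$ on the right-hand side of (\ref{R}). Hence $f(n)=\nu_q(R_n)$. By (\ref{shift}) and Lemma \ref{boxes}, we can take $\tilde v=u^{(n)}+v$.
\end{proof}

\begin{lemma}\label{positive}
Suppose that the four points $-a_l$ can be assigned two by two to the two closed arcs with endpoints $z,-z$, each point lying in its arc. Then $\cQ_z(v)\ge0$ for every $v:\ZZ/q\ZZ\to\ZZ$.
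\end{lemma}

\begin{proof}
Let $n_j=v_{j+1}-v_j$. Let one arc run from $j_0$ to $j_3$, with assigned points $j_1\le j_2$. Then
\[
(v_{j_1}-v_{j_0})+(v_{j_2}-v_{j_3})=\sum_{j_0\le j<j_1}n_j-\sum_{j_2\le j<j_3}n_j .
\]
Adding the same identity for the other arc, we obtain the linear part of $\cQ_z$. So $\cQ_z(v)=\sum_j(n_j^2+\epsilon_jn_j)$ with $\epsilon_j\in\{0,\pm1\}$. Every term is non-negative, because $n_j$ is an integer.
\end{proof}

\subsection{Proof of Sufficiency in Theorems \ref{thA} and \ref{thB}}

Let $\langle\rho\rangle_q\in[0,q)$ be the residue of $\rho\in\frac1N\ZZ$ modulo $q$, and let $kq\equiv1\pmod N$. We have $N\langle\rho\rangle_q=N\rho+qM$ with $M\equiv-kN\rho\pmod N$. Hence, for fixed $\rho$,
\begin{equation}\label{char}
\exp\bigl(2\pi i\langle\rho\rangle_q/q\bigr)=e^{-2\pi ik\rho}+O(1/q).
\end{equation}
Therefore, if $p$ is large, then for {\it every} power $q$ of $p$ the position of the points $-a_l$ relative to $\pm z$ in $\ZZ/q\ZZ$ is that of the points $e^{2\pi ika_l}$ relative to $e^{\mp2\pi ikz}$, for a suitable $k$.

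Assume all the $(I_k)$. In the case of Theorem \ref{thA}, Lemmas \ref{charge} and \ref{positive} apply for every $q$. In the case of Theorem \ref{thB}, only $n=0$ occurs and Lemma \ref{boxes} is enough. There the point $-a_1=-z$ is an endpoint, and we assign it to the arc which contains only one of the other three points. Lemma \ref{positive} applies again.

In both cases every term of $S(x)$ is integral at all the large primes, since $\xi$ is a unit at those primes. Each power of $x$ receives finitely many terms, and the constant term is $1$. So $S$ and $\zeta$ are integral.

The monodromy is irreducible, because $X\neq2\cos2\pi a_3,\ 2\cos2\pi a_4$ (see (\ref{fricke}) below). By Lemma \ref{tautoy}, $y$ is integral. \qed

\vskip 0.8cm
\centerline{\large\bf PART III: Matching in Characteristic $p$}

\section{The $p$-Curvature}

Let $y$ be as in Proposition \ref{nec}, and let it be integral at a large prime $\pp$, with residue field $\FF$ of characteristic $p$. The pair (\ref{lax}) reduces modulo $\pp$ to two commuting operators
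\[
\nabla_\lambda=\partial_\lambda-A,\qquad \nabla_x=\partial_x-B
\]
on $F(\lambda)^2$, where $F=\FF((t))$. We have $\partial_\lambda^p=\partial_x^p=0$. So the $p$-curvatures
\[
\psi=\nabla_\lambda^p,\qquad\chi=\nabla_x^p
\]
are matrices over $F(\lambda)$. They are traceless, and they commute with each other and with $\nabla_\lambda$. By Cartier's theorem, $\psi=0$ if and only if $\nabla_\lambda$ has a basis of rational solutions \cite[\S5]{K70}.

\begin{lemma}\label{dich}
Suppose that $\psi\neq0$. Then there are $\eta_\kappa\in\{\pm\theta_\kappa/2\}\subset\FF_p$, for $\kappa=0,x,1,\infty$, and a polynomial vector $v\in F[\lambda]^2$ of degree $d$, such that
\[
\lambda^{\eta_0}(\lambda-x)^{\eta_x}(\lambda-1)^{\eta_1}\,v
\]
is a non-zero solution of $\nabla_\lambda$. Moreover, the integers $e_\kappa\in[0,p)$ defined by $e_\kappa\equiv2\eta_\kappa$ satisfy
\begin{equation}\label{degree}
e_0+e_x+e_1+e_\infty+2d=p .
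\end{equation}
\end{lemma}

\begin{proof}
We have $\lambda^p\psi=(\lambda\nabla_\lambda)^p-\lambda\nabla_\lambda$. This is regular at $\lambda=0$, with value $A_0-A_0^p$. The value is nilpotent, because the eigenvalues of $A_0$ lie in $\FF_p$. The same holds at the other singular points. So $\Phi:=\Pi^p\psi$ is a polynomial matrix of degree at most $2p$. We regard it as a section of $\mathcal O(2p)$, so that its order at infinity is $2p-\deg\Phi$. It is nilpotent at the four singular points. Zeros are taken in an algebraic closure of $F$.

\vskip 0.1cm
{\it Step 1: $\Phi$ has a zero of order at least $p$.} Suppose not. The traceless matrix $\chi$ commutes with $\Phi\ne0$, so $\chi=g\Phi$ with $g\in F(\lambda)$. Since $\chi$ and $\Phi$ commute with $\nabla_\lambda$, we have $\partial_\lambda g=0$. Hence the order of $g$ at every point is a multiple of $p$.

By the form of $B$, the matrix $\chi$ is regular at every $\lambda\neq x$, including $\lambda=\infty$. So $g$ has no finite pole other than $x$. Since $\deg\Phi>p$, it also vanishes at infinity to order at least $2p$.

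On the other hand, $A+B$ is regular at $\lambda=x$. So the matrix
\[
(\nabla_\lambda+\nabla_x)^p=\psi+\chi=(\Pi^{-p}+g)\Phi
\]
is regular there, and so is $\Pi^{-p}+g$. Thus $g$ has exactly $p$ poles and at least $2p$ zeros, which is impossible.

\vskip 0.1cm
{\it Step 2: $\Phi$ is nilpotent.} From $\Phi'=[A,\Phi]$ we get $(\det\Phi)'=0$. So the section $\det\Phi$ of $\mathcal O(4p)$ vanishes to order at least $p$ at each of the four singular points. It vanishes to order at least $2p$ at the zero found in Step 1. This gives at least $5p$ zeros, so $\det\Phi=0$.

\vskip 0.1cm
{\it Step 3.} We can now write $\Phi=f\,v\,v^\perp$, where $f$ is a polynomial, $v=(v_1,v_2)^T$ has coprime polynomial entries, and $v^\perp=(-v_2,v_1)$. Let $d=\deg v$. The kernel of $\Phi$ is invariant, so $Av-v'=\varpi v$ with $\varpi\in F(\lambda)$. Since $v$ has no zeros,
\[
\varpi=\frac{\eta_0}\lambda+\frac{\eta_x}{\lambda-x}+\frac{\eta_1}{\lambda-1},\qquad d+\eta_0+\eta_x+\eta_1=-\eta_\infty,
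\]
where each $\eta_\kappa$ is one of the eigenvalues $\pm\theta_\kappa/2$. This gives the solution in the statement.

The equation $\Phi'=[A,\Phi]$ becomes $f'=2\varpi f$. So the order of $\Phi$ is congruent to $e_\kappa$ at $\lambda=\kappa$, for $\kappa=0,x,1,\infty$, and it is a multiple of $p$ at the other points. The total number of zeros is $2p-2d$. Hence $2p-2d=\sum e_\kappa+np$, with $n\ge1$ by Step 1. Finally $e_\infty\neq0$, because $\theta_\infty\ne0$ and $p$ is large. Therefore $n=1$.
\end{proof}

\section{The IN and OUT Limits}

The first component of $\Psi$ satisfies a scalar equation of second order, with the same monodromy as the system and an apparent singularity at $\lambda=y$. We write it in the variable $\mu$, where $\lambda=x\mu$ (IN) or $\lambda=1/\mu$ (OUT):
\begin{equation}\label{scalar}
\frac{d^2u}{d\mu^2}+P\frac{du}{d\mu}+Qu=0,\qquad P=-\frac{d}{d\mu}\log\Bigl(A_{12}\frac{d\lambda}{d\mu}\Bigr).
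\end{equation}
The coefficients are rational in $\mu$, and we expand them in powers of $t$. The next lemma shows that integrality forces a Fuchsian limit. No assumption on the critical behavior of $y$ is needed.

\begin{lemma}\label{limit}
Suppose that $y$ is integral at infinitely many primes. Then, in both variables, (\ref{scalar}) has a limit for $t\to0$, which is a Fuchsian equation over $K(\mu)$. Its monodromy traces at $\mu=0,1,\infty$ are $(m_0,m_x,X)$ in the IN case, and $(m_\infty,m_1,X)$ in the OUT case. Any other singularity is apparent. The exponents at infinity have the form $u\sim\mu^{\rho_\pm}$, with $\rho_\pm\in\pm\sigma/2+\ZZ$.

Moreover, let $u=t^n(\bar u+O(t))$ be a non-zero rational solution of (\ref{scalar}) modulo a large $\pp$ at which $y$ is integral. Then $\bar u$ solves the limit equation modulo $\pp$, and $\deg\bar u\equiv\rho_+$ or $\rho_-$.
\end{lemma}

\begin{proof}
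The coefficient $P$ is a logarithmic derivative. So it has a limit $P_0$, which has simple poles and is $O(1/\mu)$ at infinity.

Let $\pp$ be a large prime at which $y$ is integral. By Cartier's theorem or by Lemma \ref{dich}, the system has a non-zero rational solution modulo $\pp$. Its first component $u$ is not zero, since $A_{12}\ne0$. Write $u=t^n(\bar u+O(t))$. Then
\[
Q=-\frac{u''+Pu'}u=-\frac{\bar u''+P_0\bar u'}{\bar u}+O(t)\pmod\pp .
\]
So, modulo $\pp$, $Q$ has no pole in $t$. Its limit has at most double poles in $\mu$, and is $O(\mu^{-2})$ at infinity. As this holds for infinitely many $\pp$, it holds in characteristic zero. The same formula proves the last assertion, through the indicial equation at infinity.

The convergence of $P$ and $Q$ is uniform on every circle which avoids the limits of the singular points. So the monodromy along such a circle is the limit of that of (\ref{scalar}). Small circles around $\mu=0,1$ and a large circle give the stated traces, with determinant $1$. A small circle around any other point gives the identity.
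\end{proof}

\subsection{Proof of Proposition \ref{nec}}

a) By Lemma \ref{limit}, one of $\rho_\pm$ is congruent to a rational integer modulo almost every prime. Their sum is an integer, so this holds for both. By Kronecker's theorem they are rational, and so is $\sigma$.

\vskip 0.15cm\noindent
b) Let $p\to\infty$ through the given primes. For $\rho\in\FF_p$ put $\mathbf e(\rho)=\exp(2\pi i\rho/p)$. By (\ref{char}), $\mathbf e(\rho)\to e^{-2\pi ik\rho}$ for each fixed $\rho\in\frac1N\ZZ$. At least one of the following two cases occurs infinitely often.

\vskip 0.15cm\noindent
{\it Case $\psi\neq0$.} Take the solution of Lemma \ref{dich}, in the IN variable. The leading term in $t$ of its first component is
\[
\bar u=\mu^{\eta_0}(\mu-1)^{\eta_x}\,\bar v_1(\mu),
\]
where $\bar v_1$ is a polynomial of some degree $j$, with $0\le j\le d$. By Lemma \ref{limit}, $\eta_0+\eta_x+j\equiv\rho_\pm$. Put
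\[
\vartheta_\kappa=\frac{\pi e_\kappa}p,\qquad\vartheta=\vartheta_0+\vartheta_x+\frac{2\pi j}p,\qquad\epsilon=(-1)^{e_0+e_x}.
\]
We have $\mathbf e(\eta_\kappa)=(-1)^{e_\kappa}e^{i\vartheta_\kappa}$. By (\ref{degree}), $(-1)^{e_1+e_\infty}=-\epsilon$. So, up to errors $O(1/p)$,
\begin{align*}
\{\cos2\pi ka_1,\ \cos2\pi ka_2\}&=\{\epsilon\cos|\vartheta_0\pm\vartheta_x|\},\\
\{\cos2\pi ka_3,\ \cos2\pi ka_4\}&=\{\epsilon\cos(\pi-|\vartheta_1\pm\vartheta_\infty|)\},\\
\cos\pi k\sigma&=\epsilon\cos\vartheta .
\end{align*}
Again by (\ref{degree}),
\[
0\le|\vartheta_0\pm\vartheta_x|\le\vartheta\le\pi-|\vartheta_1\pm\vartheta_\infty|\le\pi .
\]
In the limit, the first two cosines lie on one side of $\cos\pi k\sigma$ and the last two on the other side. This is $(I_k)$.

\vskip 0.15cm\noindent
{\it Case $\psi=0$.} We claim that $\cos\pi k\sigma$ lies in the closed interval with endpoints $\cos2\pi ka_1$ and $\cos2\pi ka_2$. The same proof, with the OUT limit, applies to $a_3,a_4$. The two statements together imply $(I_k)$.

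The claim is trivial if $X=2\cos2\pi a_1$ or $X=2\cos2\pi a_2$. Otherwise the IN limit is irreducible, and its monodromy is determined by its three traces. Therefore it is equivalent over $\overline\QQ(\mu)$ to the Gauss equation with parameters
\[
\mathsf a=a_1+z,\qquad\mathsf b=a_1-z,\qquad\mathsf c=\theta_0,
\]
multiplied by $\mu^{\theta_0/2}(\mu-1)^{\theta_x/2}$. The $p$-curvature of (\ref{scalar}) is a polynomial in $P,Q$ and their derivatives, so it also vanishes in the limit $t\to0$. Hence, for large $p$, the Gauss equation has two polynomial solutions modulo $p$, independent over the functions of $\mu^p$.

The coefficients of a solution $\sum u_n\mu^n$ satisfy
\[
(n+1)(n+\mathsf c)\,u_{n+1}=(n+\mathsf a)(n+\mathsf b)\,u_n .
\]
Call $n$ a {\it start} if $n\equiv-1$ or $-\mathsf c$, and a {\it stop} if $n\equiv-\mathsf a$ or $-\mathsf b$. For large $p$ no start is a stop. The starts and stops cut $\ZZ$ into blocks. A block carries a non-zero solution only if it begins after a start and ends at a stop, and then it carries only one. So there are two solutions in a period only if starts and stops alternate in $\ZZ/p\ZZ$.

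After a translation by $a_1$, this means that the conjugate points $\mathbf e(\pm z)$ separate $\mathbf e(a_1-1)$ from $\mathbf e(a_2)$. We take real parts and let $p\to\infty$. This proves the claim. \qed

\section{Algebraic Solutions}

\begin{lemma}\label{bounded}
Let the $\theta$'s be real, and let $(X,Y,Z)$ be a smooth real point of (\ref{cubic}) with $|X|<2$. If $X$ lies between the two middle values of the four numbers $2\cos2\pi a_l$, endpoints included, then the $\Gamma$-orbit of the point is contained in $[-2,2]^3$.
\end{lemma}

This is essentially contained in the description of the real cubic in \cite{BG,CL}. We include a short proof.

\begin{proof}
The cubic does not change under a permutation of $a_1,\dots,a_4$. Indeed, $\omega_1=\sum2\cos2\pi a_l$. The coefficients $\omega_2$ and $\omega_3$ are the sums of $e^{i\pi(\pm a_1\pm a_2\pm a_3\pm a_4)}$ with an even and an odd number of minus signs respectively. Finally, $\omega_4$ is determined by the identity
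\[
\prod_l(X-2\cos2\pi a_l)=(X^2-4)(X^2-\omega_1X-\omega_4)+\omega_2^2+\omega_3^2-\omega_2\omega_3X .
\]
So we can assume that $a_1,a_2$ give the extreme cosines and $a_3,a_4$ the middle ones.

The point is the character of a representation with these new local traces. It is irreducible, because the point is smooth. Its traces are real, so it is conjugate into $SU(2)$ or into $SL_2(\RR)$. Put $E=M_xM_0$. Fricke's identity gives
\begin{equation}\label{fricke}
\begin{aligned}
\tr(EM_0E^{-1}M_0^{-1})-2&=(X-2\cos2\pi a_1)(X-2\cos2\pi a_2),\\
\tr(EM_1E^{-1}M_1^{-1})-2&=(X-2\cos2\pi a_3)(X-2\cos2\pi a_4).
\end{aligned}
\end{equation}
Both expressions are $\le0$.

In $SL_2(\RR)$, the commutator of an elliptic element $E$ with any $M$ has trace $\ge2$, with equality only if $M$ commutes with $E$. So in that case the group would be abelian, which is excluded. Hence the group lies in $SU(2)$. The coordinates of the points of the orbit are traces of its elements.
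\end{proof}

\subsection{Proof of Theorem \ref{thC}, a)}

One direction is Eisenstein's theorem. Conversely, suppose that the three expansions are integral. With a suitable basis of loops, the traces attached to $x=0,1,\infty$ are $X,Y,Z$. The symmetries $(x,y)\mapsto(1-x,1-y)$ and $(x,y)\mapsto(1/x,y/x)$ permute the critical points and preserve integrality. So Proposition \ref{nec} applies at each of them. By part a), $X,Y,Z\in2\cos\pi\QQ$. We show that the $\Gamma$-orbit of $(X,Y,Z)$ is finite.

Suppose first that one coordinate, say $X$, is not $\pm2$. The coordinates of all the points of the orbit are algebraic integers of a fixed cyclotomic field. An automorphism of this field multiplies all the exponents by some $k$ prime to $N$. It sends $(X,Y,Z)$ to a smooth real point of the conjugate cubic. By part b) of Proposition \ref{nec}, $(I_k)$ holds, so Lemma \ref{bounded} applies to the conjugate point. Thus all the conjugates of all the coordinates in the orbit lie in $[-2,2]$. A number field has only finitely many such integers.

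Suppose now that $X,Y,Z\in\{\pm2\}$. Continuation around $x=0$ fixes $X$, and acts on $(Y,Z)$ by an affine map whose linear part has determinant $1$ and trace $X^2-2=2$. Such a map is unipotent, so its periodic points are fixed. Our point is periodic, because $y$ is a Puiseux series. The same holds at $x=1$. So the point is fixed by $\Gamma$.

In both cases the orbit is finite. A smooth point determines the solution, so $y$ has finitely many branches. By Iwasaki's theorem \cite{Iw}, it is algebraic over $\CC(x)$. Its Puiseux coefficients are algebraic numbers, so it is algebraic over $\QQ(x)$. \qed

\subsection{Proof of Corollary \ref{cor}}

Integrality follows from Theorem \ref{thA}. Since $|X|<2$ and $X\ne2\cos2\pi a_l$, the cubic meets the plane $X=2\cos\pi\sigma$ in a smooth conic. So $y$ is not of Riccati type.

By Jimbo's formula \cite{J,Bo}, $s\in\CC^*$ is a coordinate on this conic, and $Y\to\infty$ for $s\to0$ and $s\to\infty$. (For integer $\theta$'s the formula holds by continuity.) If $y$ is algebraic, it is integral at $x=1$, and then $Y\in[-2,2]$ by Proposition \ref{nec}. So $y$ is transcendental when $s$ is outside a compact set. By Watanabe's theorem \cite{W}, a solution which is neither algebraic nor of Riccati type is not classical. \qed

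\subsection{Proof of Theorem \ref{thC}, b)}

For $\theta_\kappa=1/3$ the cubic is $X^2+Y^2+Z^2+XYZ=2(X+Y+Z)-1$. Let $\varphi=2\cos\frac\pi5$, and take $X=Y=\varphi$. Then
\[
Z^2+(\varphi-1)Z+3-2\varphi=0 .
\]
The discriminant is $7\varphi-10$, and its Galois conjugate is negative. So $Z$ has a non-real conjugate, and $Z\notin2\cos\pi\QQ$. The point lies on a smooth conic, so it determines a solution $y$ not of Riccati type.

By \cite{J}, $y$ has the form (\ref{jimbo}), with $\sigma=1/5$, both at $x=0$ and (after the symmetry) at $x=1$. Jimbo's formula, as reported in \cite[Section 3]{G06}, gives each of the two constants $s$ as a non-zero algebraic number times a power of
\[
\frac{\Gamma(1+\sigma)\,\Gamma(1-\frac\sigma2)\,\Gamma(\frac43-\frac\sigma2)}{\Gamma(1-\sigma)\,\Gamma(1+\frac\sigma2)\,\Gamma(\frac43+\frac\sigma2)}=\frac{F_\sigma(1)}{F_{-\sigma}(1)},\qquad
F_\sigma(\mu)={}_2F_1\Bigl(\frac\sigma2,\frac\sigma2-\frac13;1+\sigma;\mu\Bigr).
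\]
For $\sigma=\pm1/5$ these hypergeometric functions are algebraic over $\QQ(\mu)$, by the criterion of \cite{BH} (their group is icosahedral). So both constants $s$ are algebraic. By Theorem \ref{thA} and Comment 1, $y$ is integral at $x=0$ and at $x=1$.

If $y$ were algebraic, it would also be integral at $x=\infty$, and Proposition \ref{nec} would give $Z\in2\cos\pi\QQ$. Therefore $y$ is transcendental. \qed

\end{document}
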